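\documentclass[prd,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\VEV}[1]{\langle #1\rangle}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\rII}{\mathrm{II}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Factorization of the energy flux and non-vanishing of its long-range correlations\\ at the Cauchy horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the energy flux of a real scalar quantum field has long-range correlations diverging at least like $V^{-4}$ at the Cauchy horizon of every subextremal Reissner-Nordstr\"om-de Sitter black hole, for every positive field mass and every Hadamard state. We also prove that the mode sum giving the $V^{-2}$ divergence of the mean flux is analytic in the parameters and vanishes only on a null set. The non-vanishing of both effects was previously known from numerical examples. The main tool is an exact relation between interior and exterior scattering. For conformal mass it factorizes the spectrum of the flux and fixes its sign near extremality, also at the poles of Kerr-de Sitter spacetime.
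\end{abstract}
\maketitle

\paragraph*{Introduction}

Semi-classical gravity lets the expectation value of the stress tensor curve spacetime. This is reasonable when the fluctuations about that value average out over large regions, as they do in the Minkowski vacuum. Klein and Zahn \cite{KZ} found that they need not do so near the Cauchy horizon of a Reissner-Nordstr\"om-de Sitter (RNdS) black hole. If $V$ is a Kruskal coordinate vanishing on that horizon, the mean flux \cite{HWZ} and its connected correlation at angular separation $\delta\theta$ \cite{KZ} behave as
\begin{equation}\label{eq:CD}
\VEV{\hat T_{VV}}\sim C\,V^{-2},\qquad \Delta\hat T_{VV}\sim D\,V^{-4}.
\end{equation}
The coefficients are state-independent sums over scattering data. They also matter for strong cosmic censorship, which can fail classically on RNdS \cite{Cardoso}.

Equation \eqref{eq:CD} describes a divergence only if the coefficients are non-zero, and the evidence for this has been numerical. Hollands, Klein and Zahn \cite{HKZ} computed $C$ for many parameters, observed sign changes, and expressed the expectation that $C$ is analytic and therefore generically non-zero. Hintz and Klein \cite{HK} assume generic non-vanishing when they conclude that the leading divergence is universal. The coefficient $D$ was evaluated numerically in \cite{KZ}, including at one zero of $C$. Shrivastava \cite{Shr} found numerically that the smoothness test of \cite{PRS} fails at this horizon. Results for other black holes \cite{ZLO,ZCOO,KSCH,AZCO,CPT} likewise evaluate the scattering data numerically, apart from expansions about extremality such as \cite{ZO}.

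We treat the question analytically. The parameters are the horizon radii $0<r_-<r_+<r_c$ and the squared field mass $\mu^2>0$. We allow the two points to differ in advanced time as well, so that $D=D(\delta v,\delta\theta)$. The coefficient of \cite{KZ} is $D(0,\delta\theta)$. Our results are the following.

i) For the conformal mass $\mu^2=2\Lambda/3$, the spectrum $n_\ell(\omega)$ from which $C$ and $D$ are built factorizes exactly:
\begin{equation}\label{eq:main}
n_\ell(\omega)=\Gamma_{\omega\ell}\left[\big(1+2|\beta_{\omega\ell}|^2\big)\coth\frac{\pi\omega}{\kappa_c}-\coth\frac{\pi\omega}{\kappa_-}\right].
\end{equation}
Here $\Gamma$ is the exterior greybody factor, $\beta$ is the interior Bogoliubov coefficient, and $\kappa_c$, $\kappa_-$ are the surface gravities of the cosmological and Cauchy horizons. In particular, $C>0$ whenever $\kappa_-<\kappa_c$.

ii) For all parameters the mode sums converge exponentially, and $C$ and $D$ are real analytic in the parameters, in $\delta v$ and in $\cos\delta\theta$. We have $C\neq0$ outside a closed set of measure zero, both in the full parameter space and within the family of conformal mass. Where $C\ne0$, $D(0,\delta\theta)$ is positive for all but finitely many angles.

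iii) For \emph{every} choice of parameters, including the zeros of $C$, $D(\delta v,\delta\theta)$ is positive on an open dense set. In every Hadamard state, Gaussian or not, the correlations averaged over any two angularly separated patches diverge at least like $V^{-4}$, in the sense of \eqref{eq:lower} below. No such state has a Hadamard extension across any point of the horizon $V=0$.

For the identification of $C$ and $D(0,\delta\theta)$ in \eqref{eq:CD} with mode sums we rely on \cite{HWZ,HKZ,KZ}, where the horizon limit is taken mode by mode. The proof of iii) does not need that interchange of limits.

Our method is the monodromy approach to black hole scattering \cite{CLMR,NC}, see also \cite{HIZ}. It is known from these works that a greybody factor is determined by the monodromy around two singular points. The new step is to use a loop around all three horizons, which eliminates the interference between interior and exterior scattering from the flux.

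\paragraph*{Reissner-Nordstr\"om-de Sitter spacetime}

The metric is $g=-f\,dt^2+f^{-1}dr^2+r^2d\Omega^2$ with $f=1-2M/r+Q^2/r^2-\Lambda r^2/3$. The roots of $f$ are $r_-$, $r_+$, $r_c$ and $r_o=-(r_-+r_++r_c)$. Every triple $0<r_-<r_+<r_c$ occurs, so the parameter space is convex. Region I is $r_+<r<r_c$ and region II is $r_-<r<r_+$. In both we use
\begin{equation}
r_*=\sum_j\frac{\ln|r-r_j|}{f'(r_j)},\qquad u=t-r_*,\qquad v=t+r_* .
\end{equation}
We put $\kappa_j=|f'(r_j)|/2$ and $V=-e^{-\kappa_-v}$.

It is convenient to work with $s=1/r$ and the quartic
\begin{equation}
F(s)=s^2f=Q^2s^4-2Ms^3+s^2-\Lambda/3 .
\end{equation}
Its roots are $s_o<0<s_c<s_+<s_-$, and $|F'(s_j)|=2\kappa_j$. The residues of $1/F$ sum to zero, and the factorized form of $F$ shows that $|F'(s_+)|<|F'(s_-)|$. With $x_j=\pi\omega/\kappa_j$ this gives
\begin{equation}\label{eq:sum}
x_o=x_-+x_c-x_+,\qquad \kappa_+<\kappa_- .
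\end{equation}
We abbreviate $\sinh x_j$, $\cosh x_j$ and $\coth x_j$ by $\sh_j$, $\ch_j$ and $\ct_j$.

\paragraph*{Correlations of the energy flux}

For $\phi=e^{-i\omega t}Y_{\ell m}\psi/r$ and $k^2=\ell(\ell+1)$, the equation $(\nabla^\nu\nabla_\nu-\mu^2)\phi=0$ becomes
\begin{equation}\label{eq:rad}
\psi''+\big[\omega^2-F(k^2+h)\big]\psi=0,\qquad h=2Ms-2Q^2s^2+\frac{\mu^2-2\Lambda/3}{s^2}.
\end{equation}
A prime on $\psi$ denotes $\partial_{r_*}=-F\partial_s$. On either side of $r_+$, let $e_1$ be the solution asymptotic to $e^{-i\omega r_*}$ at $r_+$, and let $e_2=\bar e_1$. The scattering coefficients are defined by
\begin{equation}
e_1\sim\alpha e^{-i\omega r_*}+\beta e^{i\omega r_*}\quad(r\to r_-),\qquad
e_1\sim p\,e^{-i\omega r_*}+q\,e^{i\omega r_*}\quad(r\to r_c).
\end{equation}
They satisfy $|\alpha|^2-|\beta|^2=|p|^2-|q|^2=1$. We set
\begin{equation}
\rho=-\bar q/p,\qquad \Gamma=|p|^{-2}=1-|\rho|^2,\qquad S=|\alpha|^2+|\beta|^2 .
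\end{equation}

The Unruh state is Hadamard up to the Cauchy horizon \cite{HWZ}. In region II its two-point function is the sum over $\ell$, $m$ and the integral over all real $\omega$ of two families of modes, with radial parts
\begin{equation}\label{eq:modes}
\psi^{\rm in}=\frac{e_1/p}{\sqrt{4\pi\omega(1-e^{-2x_c})}},\qquad
\psi^{\rm up}=\frac{\rho e_1+e^{-x_+}e_2}{\sqrt{4\pi\omega(1-e^{-2x_+})}} .
\end{equation}
The spectrum of the flux \cite[Eq.~(14)]{HKZ} reads, in our notation,
\begin{equation}\label{eq:n}
n_\ell=\Gamma|\alpha|^2(\ct_c-\ct_+)+Z,\qquad Z=S\,\ct_+-\ct_-+\frac{2\re(\rho\alpha\beta)}{\sh_+}.
\end{equation}
We define
\begin{equation}\label{eq:K}
K(\delta v,\delta\theta)=\sum_{\ell=0}^\infty\frac{2\ell+1}{16\pi^2r_-^2}P_\ell(\cos\delta\theta)\int_0^\infty\omega\,n_\ell(\omega)\cos(\omega\,\delta v)\,d\omega ,
\end{equation}
whose convergence is proved below. The coefficients in \eqref{eq:CD} are $C=\kappa_-^{-2}K(0,0)$ and $D=2\kappa_-^{-4}K^2$.

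Let $O$, $O'$ be non-empty bounded open sets in the coordinates $(u,v,\Omega)$ of region II, whose angular projections are a positive distance apart. Let $O_T$, $O'_T$ be their translates by $T$ in $v$. We claim that every state $\Psi$ which is Hadamard up to the Cauchy horizon, including across the event and cosmological horizons, satisfies
\begin{equation}\label{eq:lower}
\liminf_{T\to\infty}\int_{O_T\times O'_T}(VV')^2\,\Delta\hat T_{VV}(y,y')_\Psi\ \ge\ \int_{O\times O'}D(v-v',\delta\theta).
\end{equation}
The measure is $du\,dv\,d\Omega$ in each factor.

Consider first $W=\VEV{\partial_v\phi(y)\partial_v\phi(y')}$ in the Unruh state. Choose $r_1\in(r_-,r_+)$ such that $|F|$ decreases as $r$ runs from $r_1$ to $r_-$. On this interval the energy
\[
\mathcal E=|\psi'|^2+\big[\omega^2+(k^2+1)|F|\big]|\psi|^2
\]
obeys $\partial_{r_*}\mathcal E\le|1-h|\,|F|^{1/2}\mathcal E$. As $|F|^{1/2}$ is integrable in $r_*$, we get $|\partial_v(e^{-i\omega t}\psi/r)|^2\lesssim\mathcal E(r_1)$, uniformly in $r$, $\omega$ and $\ell$.

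The Cauchy data of the two-point function on $r=r_1$ are invariant distributions of positive type. By the Bochner-Schwartz theorem, $\mathcal E(r_1)$ for the modes \eqref{eq:modes} therefore defines a tempered measure in $(\omega,\ell)$. Smearing with translated test functions supplies rapid decay in $(\omega,\ell)$, uniformly in $T$. By dominated convergence, the translates of $W$ converge as distributions, and the limit may be computed mode by mode. It is \eqref{eq:K} with $n_\ell\cos(\omega\,\delta v)$ replaced by
\[
(n_\ell+\ct_-)\cos(\omega\,\delta v)-i\sin(\omega\,\delta v).
\]
The additional terms do not depend on $\ell$, so they are supported at $\delta\theta=0$, as noted in \cite{KZ}. Thus the translates of $W$ converge to $K$ as distributions on $O\times O'$.

For a general $\Psi$ we use two published results. First, for $u$ in a compact interval and large $v$, every smooth solution obeys $|\partial_v\phi|\lesssim e^{-cv}\|\phi\|$, where $c>0$ and the norm is a $C^N$ norm on a fixed compact set \cite{HV,HK}. Second, the truncated $n$-point functions of a Hadamard state are smooth for $n\neq2$ \cite{Sanders}. The difference between the two-point functions of $\Psi$ and the Unruh state is smooth too. All these functions solve the field equation in each argument. Applying the estimate to one argument at a time shows that, with $\partial_v$ acting on every argument, they tend to zero uniformly on our translated sets.

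Since $f\to0$, the sets $O_T$ and $O_T'$ are spacelike separated for large $T$, so $W_\Psi$ is smooth and real there. The cumulant expansion of the four-point function now gives, uniformly,
\begin{equation}\label{eq:wick}
\Delta\hat T_{vv}(y,y')_\Psi=2W_\Psi^2+o(1),\qquad W_\Psi=W+o(1).
\end{equation}
The $L^2$ norm is lower semicontinuous under distributional limits, and $\hat T_{vv}=\kappa_-^2V^2\hat T_{VV}$. This proves \eqref{eq:lower}.

\paragraph*{Factorization of the spectrum}

We continue solutions of \eqref{eq:rad} to complex $r$, representing them by their coefficients in the basis $(e_1,e_2)$. A counterclockwise half turn around $r_+$, starting from either side, adds $i\pi/2\kappa_+$ to $r_*$. It therefore acts by $E=\mathrm{diag}(e^{x_+/2},e^{-x_+/2})$. For $j\in\{-,c\}$, a full turn around $r_j$ multiplies the solutions asymptotic there to $e^{\mp i\omega r_*}$ by $e^{\mp x_j}$. In our basis it acts by $M_j=\ch_j-\sh_jJ_j$, where
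\begin{equation}\label{eq:J}
J_-=\begin{pmatrix}S&2\bar\alpha\bar\beta\\-2\alpha\beta&-S\end{pmatrix},\qquad
J_c=\frac1\Gamma\begin{pmatrix}2-\Gamma&-2\rho\\2\bar\rho&\Gamma-2\end{pmatrix}.
\end{equation}
Let $\tau_\rI$, $\tau_\rII$ and $\tau_0$ be half the traces of the monodromies around $[r_+,r_c]$, $[r_-,r_+]$ and $[r_-,r_c]$. With $\Pi=\sh_+\sh_-\sh_c$, matrix multiplication gives
\begin{align}
\tau_\rI&=\tfrac12\tr(M_cE^2)=\cosh(x_++x_c)-2\,\sh_+\sh_c/\Gamma,\label{eq:tI}\\
\tau_\rII&=\tfrac12\tr(M_-E^2)=\ch_+\ch_--S\,\sh_+\sh_-,\label{eq:tII}\\
\tau_0&=\tfrac12\tr(M_cEM_-E)=\ch_c\,\tau_\rII+\Pi\left[\frac{2-\Gamma}{\Gamma}(S\,\ct_+-\ct_-)+\frac{4\re(\rho\alpha\beta)}{\Gamma\,\sh_+}\right].
\end{align}
The last bracket equals $2Z/\Gamma-S\,\ct_++\ct_-$, with the same $Z$ as in \eqref{eq:n}. Solving for it,
\[
Z=\frac\Gamma2\left[\frac{\tau_0}{\Pi}-\ct_+\ct_-\ct_c+S(\ct_c+\ct_+)-\ct_-\right].
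\]
By \eqref{eq:sum} and the addition theorems, $\ch_o/\Pi=\ct_+\ct_-\ct_c+\ct_+-\ct_--\ct_c$. Inserting this and $|\alpha|^2=(S+1)/2$ into \eqref{eq:n}, we find for every mass
\begin{equation}\label{eq:gen}
n_\ell=\Gamma\left[S\,\ct_c-\ct_-+\frac{\tau_0-\ch_o}{2\Pi}\right].
\end{equation}

On the Riemann sphere, the loop defining $\tau_0$ is also a loop around the remaining points $r=0$, $r_o$ and $\infty$. The first is an ordinary point for $\psi/r$, because $Q\ne0$. All monodromies have determinant one, so reversing the loop does not change the trace. Hence $\tau_0$ is half the trace of the monodromy around the interval $[s_o,0]$ in the $s$-plane.

For conformal mass, $s=0$ is an ordinary point of \eqref{eq:rad}, which is the fact behind the reduction to Heun's equation \cite{STU}. Only $s_o$ remains, with multipliers $e^{\pm x_o}$. Thus $\tau_0=\ch_o$, and \eqref{eq:gen} becomes \eqref{eq:main}. If $\kappa_-<\kappa_c$, then $\ct_c>\ct_-$ for $\omega>0$, so every $n_\ell(\omega)$ is positive and $C>0$. This proves i). The condition holds on a non-empty open set, since $\kappa_-\to0$ as $r_-\to r_+$ while $\kappa_c$ stays positive.

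The temperature of the event horizon no longer appears explicitly in \eqref{eq:main}. The occupation factor at the Cauchy horizon is $n_\ell+\ct_-=(1-\Gamma)\ct_-+\Gamma S\,\ct_c$. A fraction $1-\Gamma$ has exactly the thermal form that a smooth horizon requires, and the rest has the form of amplified cosmological radiation.

For general mass, we use \eqref{eq:tI} and \eqref{eq:tII} to write \eqref{eq:gen} in terms of traces alone:
\begin{equation}\label{eq:ND}
n_\ell=\frac{\cN}{\sh_-\,\cD},\qquad
\cN=\cosh(x_++x_--x_c)+\tau_0-2\tau_\rII\,\ch_c,\qquad
\cD=\cosh(x_++x_c)-\tau_\rI .
\end{equation}
The traces come from integrating \eqref{eq:rad} along fixed loops. They are therefore entire in $\omega$ and holomorphic in the parameters.

\paragraph*{Convergence and analyticity}

Between $s_c$ and $s_+$, the quartic $F$ has exactly one critical point $s_m$, a non-degenerate maximum. By scaling, it suffices to consider parameters with $F(s_m)=1$. We keep this normalization for complex parameters. We show that each real parameter point has a complex neighborhood $\cU$ on which $\cD\ne0$ and
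\begin{equation}\label{eq:bound}
|\omega\,n_\ell(\omega)|\lesssim e^{-c(\ell+\omega)}\qquad\text{for all }\ell\text{ and all }\omega\ge0,
\end{equation}
with some $c>0$. For complex parameters, a bar on a scattering coefficient means $\omega\to-\omega$, and moduli and real parts in \eqref{eq:n} are read accordingly. The identities above then persist by analytic continuation. The inequality $\Gamma\le1$ does not, and replacing it is the main difficulty. We treat three regimes, shrinking $\cU$ finitely many times. The Liouville transformations used are standard \cite{Olver}.

\emph{Low frequencies: $\omega\le\delta k$ with $k$ large.} With $d\xi=ds/\sqrt F$ and $\chi=F^{1/4}\psi$, Eq.~\eqref{eq:rad} becomes
\begin{equation}\label{eq:liou}
\chi_{\xi\xi}=(k^2+U)\chi,\qquad U=h+\frac{F_{ss}}4-\frac{F_s^2}{16F}-\frac{\omega^2}{F}.
\end{equation}
The combinations $\chi\pm\chi_\xi/k$ have derivatives $\pm k(\chi\pm\chi_\xi/k)\pm U\chi/k$. A change of branch of $F^{1/4}$ only permutes them and multiplies them by phases. By Gr\"onwall's inequality, the half trace along a fixed loop $\gamma$ satisfies
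\begin{equation}\label{eq:gron}
|\tau|\lesssim\exp\Big(k\int_\gamma|\re d\xi|+c_\gamma\,\omega^2/k\Big).
\end{equation}
Let $L=\int_{s_c}^{s_+}ds/\sqrt F$, and let $8\epsilon$ be its value at the real parameter point. There $F<0$ on $(s_+,s_-)$ and on $(s_o,0]$, so $d\xi$ is imaginary on these intervals. Its singularities at the ends are integrable. We can thus choose tight loops around the two intervals with $\int_\gamma|\re d\xi|<\epsilon$ throughout $\cU$. For small $\delta$, it follows that $|\tau_\rII|,|\tau_0|\lesssim e^{2\epsilon k}$ and $|x_+|+|x_-|+|x_c|\le\epsilon k$. Hence $|\cN|\lesssim e^{3\epsilon k}$.

To bound $\tau_\rI$ from below, note that $s(\xi)$, with $s(0)=s_c$, is an elliptic function with period $2L$. For a small fixed $b>0$, the path $\xi=2Lz+ib$, $0\le z\le1$, maps to a loop around $[s_c,s_+]$. Along it, $\chi_{zz}=4L^2(k^2+U)\chi$. The coefficient is periodic, and its real part is at least $(8\epsilon k)^2$ if $\delta$ and $\cU$ are small and $k$ is large. So $|\chi|_{zz}\ge(8\epsilon k)^2|\chi|$ as distributions, and the maximum principle gives
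\[
|\chi(z+1)|+|\chi(z-1)|\ge2\cosh(8\epsilon k)\,|\chi(z)| .
\]
A Floquet multiplier $\lambda$ therefore obeys $|\lambda|+|\lambda|^{-1}\ge2\cosh(8\epsilon k)$. Consequently $|\tau_\rI|=|\lambda+\lambda^{-1}|/2\ge\sinh(8\epsilon k)$, and $|\cD|\gtrsim e^{8\epsilon k}$. Since $\omega/\sh_-$ is bounded, \eqref{eq:ND} yields \eqref{eq:bound} in this regime. We now keep $\delta$ fixed.

\emph{High frequencies: $\omega\ge\delta k$ with $\omega$ large.} Put $\sigma=k^2/\omega^2\le\delta^{-2}$. Near a horizon, $s-s_j$ is a holomorphic function of $e^{f'(r_j)r_*}$ and of the parameters. In each of regions I and II, $F$ and $Fh$ are therefore holomorphic and exponentially decaying in a strip around the real $r_*$-axis.

On a thin strip or half strip where $\re(1-\sigma F)\ge1/2$, set $d\zeta=(1-\sigma F)^{1/2}dr_*$ and $\chi=(1-\sigma F)^{1/4}\psi$. Then $\chi_{\zeta\zeta}+\omega^2\chi=Y\chi$, where $Y$ is holomorphic and exponentially decaying, uniformly in $\sigma$ and on $\cU$. For $e_1$ we write $\chi=e^{-i\omega\zeta}g$ and solve
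\begin{equation}\label{eq:volt}
g(\zeta)=1+\int_{-\infty}^\zeta\frac{e^{2i\omega(\zeta-\zeta')}-1}{2i\omega}\,Y(\zeta')g(\zeta')\,d\zeta'
\end{equation}
along horizontal lines. Iteration gives $g=1+O(1/\omega)$ and $g_\zeta=O(1)$. In the same way, any solution asymptotic to $e^{\pm i\omega r_*}$ at a horizon satisfies
\begin{equation}\label{eq:wkb}
\psi=(1-\sigma F)^{-1/4}e^{\pm i\omega\zeta}\big[1+O(\omega^{-1})\big],\qquad
\frac{\psi'}{\psi}=\pm i\omega(1-\sigma F)^{1/2}\big[1+O(\omega^{-1})\big],
\end{equation}
where $\zeta-r_*\to0$ at that horizon. For real $r_*$, $\im\zeta$ is uniformly small if $\cU$ is small.

In region II, $F<0$ for real parameters, so this construction covers a full strip $|\im\zeta|\le\eta$. By \eqref{eq:volt}, the coefficient of $e^{i\omega\zeta}$ at $r_-$ is $(2i\omega)^{-1}\int e^{-2i\omega\zeta}Yg\,d\zeta$. We move the contour to $\im\zeta=-\eta$. For any prescribed $\epsilon'>0$, shrinking $\cU$ at fixed $\eta$ then gives
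\begin{equation}\label{eq:ab}
|\alpha|\lesssim e^{\epsilon'\omega},\qquad|\beta|\lesssim e^{(\epsilon'-2\eta)\omega}.
\end{equation}
In region I we claim
\begin{equation}\label{eq:pr}
|1/p|+|\rho|\lesssim e^{2\epsilon'\omega}.
\end{equation}
For $\sigma\le1/4$ the construction again covers a full strip, and \eqref{eq:pr} follows from \eqref{eq:volt}.

For $\sigma>1/4$, $k$ is large as well. We then tilt the contour at the top of the barrier, as in the complex scaling treatment of resonances \cite{SBZ}. Let $r_*^m$ correspond to $s_m$. Fix $R$ so that $|\sigma F|\le1/10$ for $|\re(r_*-r_*^m)|\ge R/2$, and consider the segment $r_*=r_*^m+e^{i\vartheta}z$, $-R\le z\le R$. By our normalization, $F(r_*^m+z)=1-z^2G(z)$ with $G$ holomorphic. For real parameters, we have on the segment
\[
\im F=-z^2\big[\vartheta\,(2G+zG_z)+O(\vartheta^2)\big],
\]
and $2G+zG_z=-F_z/z>0$. We fix a small $\vartheta>0$ and then shrink $\cU$. As $G$ depends continuously on the parameters, $\im F\le-c'z^2$ on the segment throughout $\cU$, with $c'>0$. The same choices ensure that $|\im\zeta|\le\epsilon'$ at $z=\pm R$. For large $\omega$ they also ensure that $e^{-i\vartheta}\psi'/(\pm i\omega\psi)$ in \eqref{eq:wkb} is within $1/10$ of $1$ at these points.

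Let $w(z)$ be the restriction to the segment of $pe_2-\bar qe_1$, the solution asymptotic to $e^{i\omega r_*}$ at $r_c$. Define $I(z)=\im(e^{-2i\vartheta}w_zw^*)$, where the star is complex conjugation. Since $\omega$ is real, \eqref{eq:rad} gives
\begin{equation}
I(-R)-I(R)=\int_{-R}^R\Big[\sin2\vartheta\,|w_z|^2-\im(k^2F+Fh)\,|w|^2\Big]dz .
\end{equation}
This is non-negative for large $k$. Indeed, $Fh$ is bounded, while the lowest Neumann eigenvalue of $-\sin2\vartheta\,\partial_z^2+c'k^2z^2$ on $[-R,R]$ tends to infinity. Write $w(-R)=A+B$, where $A$ and $B$ are the values of $pe_2$ and $-\bar qe_1$. By \eqref{eq:wkb},
\[
\tfrac9{10}|w(R)|^2\le\frac{I(R)}\omega\le\frac{I(-R)}\omega\le|A|^2-|B|^2+\tfrac1{10}(|A|+|B|)^2\le\tfrac65|A|^2-\tfrac45|B|^2 .
\]
Thus $|w(R)|+|B|\lesssim|A|$. Up to constants, $|w(R)|$ and the moduli of $e_1$, $e_2$ at $z=-R$ lie between $e^{-\epsilon'\omega}$ and $e^{\epsilon'\omega}$. This proves \eqref{eq:pr}.

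Reflecting the contours gives \eqref{eq:ab} and \eqref{eq:pr} for the barred coefficients. In particular $\cD=2\,\sh_+\sh_c\,p\bar p\neq0$. Now write \eqref{eq:n} as
\[
n_\ell=\frac{\alpha\bar\alpha}{p\bar p}(\ct_c-\ct_+)+(\ct_+-\ct_-)+2\beta\bar\beta\,\ct_++\frac{\rho\alpha\beta+\bar\rho\bar\alpha\bar\beta}{\sh_+}.
\]
If $\epsilon'$ is small compared with $\eta$ and the $1/\kappa_j$, each term decays exponentially in $\omega$. Since $\omega\ge\delta k$, this is \eqref{eq:bound}.

\emph{Remaining modes.} Only finitely many $\ell$ and a bounded range of $\omega$ are left. By continuity, it suffices that $\cD\ne0$ for real parameters. For $\omega>0$ this follows from $\cD=2\,\sh_+\sh_c|p|^2$. At $\omega=0$, $\cD$ is a positive multiple of the squared Wronskian of the static solutions regular at $r_+$ and at $r_c$. If it vanished, a non-zero solution $\varphi=\psi/r$ would be regular at both horizons. Integration by parts would give
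\[
\int_{r_+}^{r_c}\big[r^2f\,|\partial_r\varphi|^2+(k^2+\mu^2r^2)|\varphi|^2\big]dr=0,
\]
which is impossible for $\mu^2>0$. This completes the proof of \eqref{eq:bound}.

On a small complex neighborhood of $[-1,1]$, $|P_\ell|\le e^{c\ell/2}$. So \eqref{eq:K} converges uniformly for $\cos\delta\theta$ in this neighborhood, $|\im\delta v|\le c/2$ and parameters in $\cU$. Hence $K$ is jointly analytic. By i), $C$ does not vanish identically, either on the full parameter space or on the family of conformal mass. Both are connected, so in both the zeros of $C$ form a closed null set. If $C\neq0$, then $K(0,\delta\theta)$ is a non-zero analytic function of $\cos\delta\theta$ near $[-1,1]$, and it has finitely many zeros there. This proves ii).

\paragraph*{Absence of exceptional parameters}

We now fix arbitrary real parameters and $\omega>0$, and determine $\cN$ as $\ell\to\infty$. Consider one of the intervals $(s_+,s_-)$ and $(s_o,0)$. Their lengths with respect to $ds/\sqrt{-F}$ are finite, and we call them $L_\rII$ and $L_0$. Let $\varrho$ be the distance from one end in this measure. Then $d\xi^2=-d\varrho^2$, and expanding \eqref{eq:liou} at that end gives
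\begin{equation}\label{eq:bessel}
\chi_{\varrho\varrho}+k^2\chi=\Big[\frac{\nu^2-1/4}{\varrho^2}+O(\varrho^{-1})\Big]\chi .
\end{equation}
The bracket is independent of $k$ and meromorphic near $\varrho=0$. At a root $s_j$ we have $\nu=i\omega/\kappa_j$, so that $\cos\pi\nu=\ch_j$. At $s=0$ we have $\nu=\nu_\infty:=(9/4-3\mu^2/\Lambda)^{1/2}$.

Let $\chi_\pm$ be the solutions with the same Cauchy data as $e^{\pm ik\varrho}$ at the midpoint of the interval. In the variable $X=k\varrho$, the potential in \eqref{eq:bessel} is $O(X^{-2})$ up to the midpoint, uniformly in $k$, and it converges to $(\nu^2-1/4)/X^2$. Dominated convergence in the Volterra equation shows that $\chi_\pm$ and their derivatives converge to the Hankel solutions
\[
\mathfrak h_\pm(X)=\sqrt{\pi X/2}\;e^{\pm i\pi(2\nu+1)/4}H^{(1,2)}_\nu(X)\sim e^{\pm iX}.
\]
By continuous dependence, the convergence persists under continuation along the circle $|X|=1$. The Hankel connection formulas \cite{Olver} read
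\[
\mathfrak h_+(e^{i\pi}X)=\mathfrak h_-(X),\qquad \mathfrak h_-(e^{i\pi}X)=\mathfrak h_+(X)+2i\cos(\pi\nu)\,\mathfrak h_-(X).
\]
At the opposite end of an interval of length $L'$, with index $\nu'$, the role of $\chi_\pm$ is played by $e^{\pm ikL'}\chi_\mp$. In the basis $\chi_\pm$, counterclockwise half turns about the two ends therefore act, up to $o(1)$, by
\begin{equation}
H=\begin{pmatrix}0&1\\1&2i\cos\pi\nu\end{pmatrix},\qquad
H'=\begin{pmatrix}2i\cos\pi\nu'&e^{-2ikL'}\\e^{2ikL'}&0\end{pmatrix}.
\end{equation}
Note that $\tr(HH')=2\cos2kL'$.

A full turn in $s$ around a root of $F$ is a half turn in $\varrho$, and it multiplies $F^{1/4}$ by $i$. It thus acts on $\psi$ by $-iH$ or $-iH'$. A full turn around $s=0$ is a full turn in $\varrho$, and it acts by $H'^2=1+2i\cos(\pi\nu_\infty)H'$. Taking traces of the products gives
\begin{equation}
\tau_\rII=-\cos2kL_\rII+o(1),\qquad \tau_0=\ch_o+2\cos(\pi\nu_\infty)\cos2kL_0+o(1).
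\end{equation}
Therefore
\begin{equation}\label{eq:asym}
\cN=\cosh(x_++x_--x_c)+\cosh x_o+2\cos(2kL_\rII)\cosh x_c+2\cos(\pi\nu_\infty)\cos(2kL_0)+o(1).
\end{equation}

Suppose that $K$ vanishes identically. By uniqueness of the Legendre and Fourier expansions, $\cN=0$ for all $\ell$ and $\omega$. Choose a sequence $\ell\to\infty$ along which $\cos2kL_\rII$ and $\cos2kL_0$ converge. Then \eqref{eq:asym} yields constants $c_1$, $c_2$ with
\begin{equation}
\cosh(x_++x_--x_c)+\cosh x_o+c_1\cosh x_c+c_2=0\qquad\text{for all }\omega>0 .
\end{equation}
The functions $\cosh\lambda\omega$ with distinct $\lambda\ge0$ are linearly independent. By \eqref{eq:sum}, $0<x_o<x_c$, so neither of the last two terms can cancel $\cosh x_o$. The first term is either independent of $\cosh x_o$ or equal to it, so it cannot cancel it either. This is a contradiction.

Thus $K$ is a non-zero analytic function of $(\delta v,\cos\delta\theta)$ for every choice of parameters. It follows that $D>0$ on an open dense set, and that the right side of \eqref{eq:lower} is strictly positive for all $O$, $O'$.

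Finally, suppose that $\Psi$ had a Hadamard extension to a neighborhood of a point with $V=0$. Nearby points on distinct generators are spacelike separated, so $\VEV{\partial_V\phi\,\partial_V\phi}_\Psi$ would be bounded on $O_T\times O'_T$ for suitable small $O$, $O'$. Then $W_\Psi\to0$ there, although it converges to $K\not\equiv0$ by \eqref{eq:wick}. This proves iii).

\paragraph*{Kerr-de Sitter spacetime}

The factorization does not require spherical symmetry. For conformal mass on Kerr-de Sitter spacetime, the radial equation is \cite{KSCH}
\[
\Big[\partial_r\Delta_r\partial_r+\frac{\mathcal K^2}{\Delta_r}-\lambda_{\omega\ell m}-\frac{2\Lambda}{3}r^2\Big]\frac\psi r=0 .
\]
Here $\Delta_r=(1-\Lambda r^2/3)(r^2+a^2)-2Mr$, $\mathcal K=(1+\Lambda a^2/3)[\omega(r^2+a^2)-am]$, and $\lambda_{\omega\ell m}$ is the angular eigenvalue. Again $s=0$ is an ordinary point for $\psi$, and $r=0$ is one for $\psi/r$. The multipliers at the four roots of $\Delta_r$ are $e^{\pm x_j}$, where now $x_j=\pi\omega_j/\kappa_j$ and $\omega_j=\omega-ma/(r_j^2+a^2)$. The residues of $\mathcal K/\Delta_r$ sum to zero, so $x_o=x_-+x_c-x_+$ still holds.

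In the normalization of \cite{KSCH}, $|\alpha|^2-|\beta|^2=\omega_+/\omega_-$. The matrix $J_-$ in \eqref{eq:J} is divided by this number. The matrix $J_c$ is unchanged, provided we define $\Gamma=1-|\rho|^2$. The algebra leading to \eqref{eq:gen} then gives
\begin{equation}
\Gamma|\alpha|^2\ct_c+\big(|\beta|^2+|\rho\alpha|^2\big)\ct_++\frac{2\re(\rho\alpha\beta)}{\sh_+}-\frac{\omega_+}{\omega_-}\ct_-
=\Gamma\Big[S\,\ct_c-\frac{\omega_+}{\omega_-}\ct_-\Big].
\end{equation}
The left side is the bracket in \cite[Eq.~(12)]{KSCH}, which determines the fluxes of energy and angular momentum at the Cauchy horizon.

Only the modes with $m=0$ contribute at the poles, and for them $\omega_j=\omega$ and $\Gamma>0$. The mode sum for the polar energy flux is therefore positive whenever $\kappa_-<\kappa_c$. The negative polar flux that \cite{KSCH} reports at high spin for $\Lambda M^2=1/270$ must accordingly change sign once more before extremality.

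\paragraph*{Conclusion}

Divergent long-range correlations of the energy flux occur at the Cauchy horizon of every subextremal RNdS black hole. No choice of black hole parameters, positive field mass or Hadamard state removes them. The leading coefficient of the mean flux can vanish, but only on a null set of parameters, and for conformal mass only if $\kappa_-\ge\kappa_c$.

Some questions remain open. We have not derived the approximate independence of $D(0,\delta\theta)$ of the angle that was observed near extremality in \cite{KZ}. At the zeros of $C$, our argument gives $D>0$ for generic $(\delta v,\delta\theta)$, but it does not single out $\delta v=0$. For Kerr-de Sitter spacetime we have established the factorization and the sign at the poles, but not the analogue of \eqref{eq:bound}.

\begin{thebibliography}{99}
\bibitem{KZ} C. Klein and J. Zahn, \emph{Long-range correlations of the stress tensor near the Cauchy horizon}, arXiv:2311.06068.
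\bibitem{HWZ} S. Hollands, R. M. Wald, and J. Zahn, Class. Quant. Grav. \textbf{37}, 115009 (2020), arXiv:1912.06047.
\bibitem{Cardoso} V. Cardoso, J. L. Costa, K. Destounis, P. Hintz, and A. Jansen, Phys. Rev. Lett. \textbf{120}, 031103 (2018).
\bibitem{HKZ} S. Hollands, C. Klein, and J. Zahn, Phys. Rev. D \textbf{102}, 085004 (2020), arXiv:2006.10991.
\bibitem{HK} P. Hintz and C. K. M. Klein, Class. Quant. Grav. \textbf{41}, 075006 (2024), arXiv:2310.19655.
\bibitem{Shr} P. Shrivastava, \emph{Quantum aspects of charged black holes in de-Sitter space}, arXiv:2009.03261.
\bibitem{PRS} K. Papadodimas, S. Raju, and P. Shrivastava, \emph{A simple quantum test for smooth horizons}, arXiv:1910.02992.
\bibitem{ZLO} N. Zilberman, A. Levi, and A. Ori, Phys. Rev. Lett. \textbf{124}, 171302 (2020).
\bibitem{ZCOO} N. Zilberman, M. Casals, A. Ori, and A. C. Ottewill, Phys. Rev. Lett. \textbf{129}, 261102 (2022).
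\bibitem{KSCH} C. Klein, M. Soltani, M. Casals, and S. Hollands, Phys. Rev. Lett. \textbf{132}, 121501 (2024), arXiv:2402.14171.
\bibitem{AZCO} M. Alberti, N. Zilberman, M. Casals, and A. C. Ottewill, arXiv:2606.27859.
\bibitem{CPT} M. Casals, L. Pisani, and P. Taylor, \emph{Massive quantum divergence on the Cauchy horizon of a black hole}, arXiv:2609.10755.
\bibitem{ZO} N. Zilberman and A. Ori, Phys. Rev. D \textbf{104}, 024066 (2021).
\bibitem{CLMR} A. Castro, J. M. Lapan, A. Maloney, and M. J. Rodriguez, \emph{Black hole scattering from monodromy}, arXiv:1304.3781.
\bibitem{NC} F. Novaes and B. Carneiro da Cunha, JHEP \textbf{07}, 132 (2014), arXiv:1404.5188; B. Carneiro da Cunha and F. Novaes, arXiv:1508.04046.
\bibitem{HIZ} S. Hollands, A. Ishibashi, and J. Zahn, arXiv:2608.02259.
\bibitem{HV} P. Hintz and A. Vasy, J. Math. Phys. \textbf{58}, 081509 (2017).
\bibitem{Sanders} K. Sanders, Commun. Math. Phys. \textbf{295}, 485 (2010).
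\bibitem{STU} H. Suzuki, E. Takasugi, and H. Umetsu, Prog. Theor. Phys. \textbf{100}, 491 (1998).
\bibitem{Olver} F. W. J. Olver, \emph{Asymptotics and Special Functions} (Academic Press, New York, 1974).
\bibitem{SBZ} A. S\'a Barreto and M. Zworski, Math. Res. Lett. \textbf{4}, 103 (1997).
\end{thebibliography}
\end{document}
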